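\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat{\ZZ}}
\newcommand{\Qab}{\QQ^{\operatorname{ab}}}
\newcommand{\calG}{\mathcal G}
\newcommand{\scrF}{\mathscr F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\begin{document}
\title{A Short Proof of the Classification of Modular Curves of Fixed Genus}
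\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karabiyik has shown that the modular curves over $\QQ$ of a given genus fall into finitely many computable families of abelian twists, and that these families yield an algorithm for projective models. We give a short proof of the full theorem. The group theory reduces to a formula: if $G\cap\SL_2(\Zhat)$ has level $N$, then the agreeable closure of $G$ is generated by $G$, the scalars, and the kernel of reduction modulo $8N$. We also prove, from the orthogonality of characters, the effective finiteness of congruence subgroups of a given genus, which the earlier proof quotes.
\end{abstract}

\maketitle

\section{Introduction}

The Galois action on the torsion of a non-CM elliptic curve over $\QQ$ has open image in $\GL_2(\Zhat)$, by a theorem of Serre \cite{Ser}. To decide which images occur, one studies rational points on modular curves. There are infinitely many such curves over $\QQ$ already in genus $0$. Karabiyik \cite{Kar} recently proved that those of any fixed genus are abelian twists of finitely many, and that all of them can be computed by twisting. The purpose of this paper is to give a simpler proof. We begin with the definitions needed for the statement.

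\subsection{Modular curves}
Call a subgroup $G\subseteq\GL_2(\Zhat)$ \defi{admissible} if it is open, contains $-I$, and has full determinant, that is, $\det(G)=\Zhat^\times$. Such a group has a modular curve $X_G$ over $\QQ$, recalled in \S\ref{S:background}. The \defi{genus} of $G$ is that of $X_G$. It depends only on $G\cap\SL_2(\Zhat)$.

\subsection{Agreeable groups}
Following Zywina \cite{Zyw22}, an open subgroup $\calG\subseteq\GL_2(\Zhat)$ with full determinant is \defi{agreeable} when it contains all scalars and the same odd primes divide the level of $\calG$ and the level of $\calG\cap\SL_2(\Zhat)$.

\subsection{Families attached to a pair}
Suppose that $\calG$ is agreeable and that $B$ is a group containing $-I$ with $[\calG,\calG]\subseteq B\subseteq\calG\cap\SL_2(\Zhat)$. Put
\[
\scrF(\calG,B):=\{G\subseteq\calG \;:\; G \text{ is admissible and } G\cap\SL_2(\Zhat)=B\}.
\]
A \defi{family} is a nonempty set of this form. Its members have a common genus. If $H$ is a member, then $\calG/H$ is a finite abelian group, and it acts on $X_H$. The following statement combines Theorem 1.1 of \cite{Kar} with the effective version given in \S1.3 there.

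\begin{thm}[Karabiyik]\label{T:main}
Let $g\geq0$ be an integer.
\begin{enumerate}
\item The families of genus $g$ are finite in number, and every admissible group of genus $g$ lies in one. One can compute all of them, together with a member $H$ of each. The curves $X_G$ with $G\in\scrF(\calG,B)$ are exactly the twists of $X_H$ by the continuous homomorphisms $\Gal(\Qab/\QQ)\to\calG/H$.
\item There is an algorithm which, given an admissible $G$ of genus $g$, finds a family containing $G$ and twists a precomputed model of its member $X_H$ into a curve $C_G\subseteq\PP^r_\QQ$, $r>0$, isomorphic to $X_G$.
\end{enumerate}
\end{thm}

Our proof is simpler than that of \cite{Kar} in four places.
\begin{enumerate}[label=(\alph*)]
\item In \cite{Kar}, a family containing $G$ comes from Zywina's agreeable closure. That group is built from the level of $[G,G]$, and its properties rest on an analysis of commutator subgroups \cite[Proposition 8.1, Lemma 8.3]{Zyw22}. We write it down from the level of $B$ and verify its properties with one matrix identity (Proposition \ref{P:closure}). We do not need the equality $[G,G]=[\calG,\calG]$, or even that $[G,G]$ is open.
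\item To decide whether $\scrF(\calG,B)$ is empty, \cite{Kar} uses the splitting criterion of \cite[Theorem 4.5]{Zyw24}. Here the lemma that bounds the level of $\calG$ also bounds the level of a member (Lemma \ref{L:member}).
\item The effective finiteness of congruence subgroups of genus $g$ is quoted in \cite{Kar} from Cox and Parry \cite{CP}. We prove it in about a page (\S\ref{S:finiteness}), with no classification of subgroups or representations of $\SL_2(\ZZ/n\ZZ)$ and no spectral theory.
\item All our models use weight $12$ and are cut out by quadrics. The twisted equations are read off as coefficients after one linear substitution (Proposition \ref{P:model}).
\end{enumerate}
Beyond textbook algebra, we assume only the background facts listed in \S\ref{S:background}. Our bound on the level in terms of $g$ is far weaker than that of \cite{CP}, so a practical computation should still start from the tables in \cite{CuP}. We do not revisit the numerical data or the appendix of \cite{Kar}.

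\subsection{Example: quadratic twists}
Take $\calG=\GL_2(\Zhat)$, and let $H$ be its subgroup of level $2$ and index $2$. The weight $12$ forms for $H$ have the basis $E_6^2$, $E_6\eta^{12}$, $\Delta$, which gives the conic $x_1^2=x_0x_2$. The nontrivial element of $\calG/H$ negates the middle form and fixes the other two. Twisting by the character of $\QQ(\sqrt D)$ replaces the middle form by $E_6\eta^{12}/\sqrt D$, and the conic becomes $Dx_1^2=x_0x_2$. With $t=x_1/x_2$ we recover the familiar maps $j=1728+Dt^2$, cf.\ \cite[Example 1]{Rak}.

\subsection{Related results}
Agreeable groups and families are due to Zywina, and Lemma \ref{L:graphs} is \cite[Lemma 14.2]{Zyw22}. Lemma \ref{L:level} extends his device of bounding a level by taking a square root of the determinant; compare \cite[\S4]{Zyw15} and \cite[Lemmas 4.1 and 5.1]{Zyw24}. Lemma \ref{L:twelve} specializes his method for computing models \cite[\S\S4--5]{Zyw22}. Rakvi \cite{Rak} classified the genus $0$ modular curves with a rational point by means of twists. Theorem \ref{T:twist} appears in \cite[\S6]{Kar}, and a version for stacks is in \cite{DHNS}. The division of the algorithm into two stages is Karabiyik's.

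Theorem \ref{T:dennin} was conjectured by Rademacher for genus $0$ and proved by Dennin \cite{Den}. Other proofs were given by Thompson \cite{Tho}, Cox and Parry \cite{CP}, and Zograf \cite{Zog}. We have not found our proof in the literature, but its ingredients are known. Splitting the genus over irreducible representations goes back to Chevalley and Weil \cite{CW}. The lower bound for dimensions is the classical argument associated with Frobenius; see \cite{BG} for such a bound at prime power level. Weinstein \cite{Wei} compares character values at elliptic elements with dimensions in order to count cusp forms of a given type.

\subsection{Notation}
Let $K(n)$ be the kernel of $\GL_2(\Zhat)\to\GL_2(\ZZ/n\ZZ)$, and let $Z=\Zhat^\times\cdot I$. The \defi{level} of an open subgroup of $\GL_2(\Zhat)$, respectively $\SL_2(\Zhat)$, is the least $n$ for which it contains $K(n)$, respectively $K(n)\cap\SL_2(\Zhat)$. In algorithms, an open subgroup is given by its image modulo a multiple of its level.

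The letter $\ell$ denotes a prime. We view $\GL_2(\ZZ_\ell)$ as a subgroup of $\GL_2(\Zhat)=\prod_\ell\GL_2(\ZZ_\ell)$. An open subgroup contains it exactly when $\ell$ does not divide the level, and likewise for $\SL_2$. Put $\zeta_n=e^{2\pi i/n}$. For $d\in\Zhat^\times$, let $\sigma_d\in\Gal(\Qab/\QQ)$ send each $\zeta_n$ to $\zeta_n^d$. Finally, $S=\mat0{-1}10$ and $T=\mat1101$.

\subsection{Overview of the paper}
After the background in \S\ref{S:background}, we construct the agreeable closure in \S\ref{S:agreeable} and describe the members of a family in \S\ref{S:families}. Finiteness is proved in \S\ref{S:finiteness} and twisting is treated in \S\ref{S:twist}. The algorithm and the proof of Theorem \ref{T:main} are in \S\ref{S:algorithm}.

\section{Modular Forms and Modular Curves}\label{S:background}

\subsection{Modular forms}
Let $M_k(\Gamma(n),\QQ(\zeta_n))$ be the space of weight $k$ modular forms on $\Gamma(n)$ with Fourier coefficients in $\QQ(\zeta_n)$. Consider the graded $\Qab$-algebra
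\[
R:=\bigcup_{n\geq1}\ \bigoplus_{k\geq0\text{ even}}M_k(\Gamma(n),\QQ(\zeta_n)).
\]
It carries a right action $*$ of $\GL_2(\Zhat)$ by graded ring automorphisms, with open stabilizers, in which $\SL_2(\ZZ)$ acts by the slash operator and $\diag(1,d)$ applies $\sigma_d$ to the Fourier coefficients \cite[\S3]{BN}. A matrix $x$ acts on constants by $\sigma_{\det x}$. For a subgroup $J$, write $R_J=\bigoplus_kM_{k,J}$ for the ring of $J$-invariants.

Let $G$ be admissible and $B=G\cap\SL_2(\Zhat)$. The group $G/B\cong\Zhat^\times\cong\Gal(\Qab/\QQ)$ acts semilinearly on $R_B$ with open stabilizers. Galois descent for vector spaces therefore gives
\begin{equation}\label{E:descent}
R_G\otimes_\QQ\Qab=R_B.
\end{equation}

\subsection{Modular curves}
As in \cite{Kar}, set $X_G:=\operatorname{Proj}R_G$. Let $\Gamma=G\cap\SL_2(\ZZ)$ and $\mu=[\SL_2(\ZZ):\Gamma]$. The following facts are standard; see \cite[Chapters 1, 2 and 6]{Shi} or \cite[\S\S3--5]{Zyw22}. The curve $X_G$ is smooth, projective and geometrically irreducible, and $X_G(\CC)$ is the compactified quotient of the upper half-plane by $\Gamma$. Division by $\Delta$ identifies $M_{12,G}$ with the Riemann--Roch space of the polar divisor of $j$. The map $j\colon X_G\to\PP^1$ has degree $\mu$ and is unramified outside $1728$, $0$, $\infty$. The points over these three values correspond to the orbits of $S$, $ST$, $T$ on $\SL_2(\ZZ)/\Gamma$.

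If $c(x)$ is the number of orbits of $x$, then the Riemann--Hurwitz formula for the genus $g$ reads
\begin{equation}\label{E:RH}
2g-2=\mu-c(S)-c(ST)-c(T).
\end{equation}
The same formula gives the genus of any congruence subgroup $\Gamma$ containing $-I$.

\subsection{Models of modular curves}
For part (2) of Theorem \ref{T:main} we use three further results.
\begin{itemize}
\item (Mumford \cite{Mum}, Saint-Donat \cite{SD}.) A complete linear system of degree at least $2g+2$ embeds a smooth projective curve of genus $g$, and the ideal of the image is generated by quadrics. Both properties can be checked over an algebraic closure.
\item (Khuri-Makdisi \cite{KM}; see \cite[\S\S2--3]{BN}.) For $n\geq3$ and $k\geq2$, the space $M_k(\Gamma(n))$ is spanned by the products of $k$ weight one Eisenstein series $E^{(1)}_v$, $v\in(\ZZ/n\ZZ)^2$. These series have explicit Fourier coefficients in $\QQ(\zeta_n)$, and a matrix $x$ acts on them by $v\mapsto vx$.
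\item (The valence formula.) A nonzero form in $M_k(\Gamma(n))$ has order at most $k[\SL_2(\ZZ):\Gamma(n)]/12$ in $q^{1/n}$.
\end{itemize}

\begin{lemma}\label{L:twelve}
Let $H$ be admissible. Any basis $f_0,\dots,f_r$ of $M_{12,H}$ embeds $X_H$ in $\PP^r_\QQ$, with ideal generated by quadrics. One can compute a basis, the quadrics, and the action on the basis of any given matrix that normalizes $H$.
\end{lemma}
\begin{proof}
If $\mu=1$, the basis gives $X_H\cong\PP^1$ and the ideal is zero. If $\mu>1$, then $S$ and $ST$, which have orders $2$ and $3$ modulo $\pm I$, cannot both act transitively. So $\mu\geq2g+2$ by \eqref{E:RH}, and the first result above applies.

Take $n\geq3$ divisible by the level of $H$. The forms $\zeta_n^aE^{(1)}_{v_1}\cdots E^{(1)}_{v_{12}}$ span $M_{12}(\Gamma(n),\QQ(\zeta_n))$ over $\QQ$, so their traces under $H/K(n)$ span $M_{12,H}$. The action of a matrix on these expressions is explicit. By the valence formula, linear and quadratic relations are found by linear algebra on a known number of Fourier coefficients.
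\end{proof}

\section{Agreeable Subgroups}\label{S:agreeable}

In this section and the next, $B$ is an open subgroup of $\SL_2(\Zhat)$ of level $N$.

\begin{lemma}\label{L:level}
Let $e\geq1$. Let $J\subseteq\GL_2(\Zhat)$ be an open subgroup that contains $B$, the $e$-th power of every scalar matrix, and $\GL_2(\ZZ_\ell)$ for every $\ell\nmid2N$. Then $J\supseteq K(8Ne)$.
\end{lemma}
\begin{proof}
The group $K(8Ne)$ is the product of its $\ell$-components and $J$ is closed. So it suffices to treat $x\in K(8Ne)\cap\GL_2(\ZZ_\ell)$ with $\ell\mid2N$. The logarithm is an isomorphism $1+4N\ZZ_\ell\to4N\ZZ_\ell$ that carries $1+8Ne\ZZ_\ell$ onto $8Ne\ZZ_\ell$. Hence $\det x=z^{2e}$ with $z\in1+4N\ZZ_\ell$. The matrix $z^{-e}x$ has determinant $1$ and is trivial modulo $N$, so it lies in $B$. Thus $x\in J$.
\end{proof}

\begin{prop}\label{P:closure}\leavevmode
\begin{enumerate}[label=(\roman*)]
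\item Every agreeable group containing $B$ contains $K(8N)$.
\item Let $G$ be admissible with $G\cap\SL_2(\Zhat)=B$. Then $\calG:=Z\cdot G\cdot K(8N)$ is agreeable and $[\calG,\calG]\subseteq B$. In particular, $G\in\scrF(\calG,B)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The intersection of such a group with $\SL_2(\Zhat)$ has level dividing $N$. By agreeability, no prime $\ell\nmid2N$ divides the level of the group itself. Apply Lemma \ref{L:level} with $e=1$.

(ii) Since $Z$ is central, a commutator in $\calG$ is congruent modulo $N$ to a commutator in $G$, and hence to an element of $B$. It also has determinant $1$, so it lies in $B$.

The group $\calG$ is open, has full determinant and contains $Z$. Its level is a multiple of that of $\calG\cap\SL_2(\Zhat)$. It remains to show that an odd prime $\ell$ with $\SL_2(\ZZ_\ell)\subseteq\calG$ does not divide the level of $\calG$. Choose $x\in\calG$ of determinant $-1$. After multiplying it by an element of $\SL_2(\ZZ_\ell)$, we may assume that its $\ell$-component is $\diag(1,-1)$. For $u=\mat1t01$ or $u=\mat10t1$ in $\SL_2(\ZZ_\ell)$, we then have
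\[
u^{-2}=xux^{-1}u^{-1}\in B.
\]
As $2\in\ZZ_\ell^\times$, the group $B$ contains all elementary matrices of $\SL_2(\ZZ_\ell)$, and these generate $\SL_2(\ZZ_\ell)$. So $\ell\nmid8N$, whereas the level of $\calG$ divides $8N$.
\end{proof}

By (i), the group in (ii) is the smallest agreeable group containing $G$. It is therefore the \defi{agreeable closure} used in \cite{Zyw22} and \cite{Kar}.

\section{Families of Modular Curves}\label{S:families}

Let $\scrF(\calG,B)$ be a family, and let $A$ be the finite abelian group $(\calG\cap\SL_2(\Zhat))/B$. The determinant maps the abelian group $\calG/B$ onto $\Zhat^\times$ with kernel $A$. For a member $H$, it maps $H/B$ isomorphically onto $\Zhat^\times$. The choice of $H$ thus gives an isomorphism of profinite groups
\begin{equation}\label{E:split}
\calG/B=A\times H/B\cong A\times\Zhat^\times,
\end{equation}
under which the determinant is the second projection. In particular $\calG/H\cong A$. For a continuous homomorphism $\gamma\colon\Zhat^\times\to A$, let $H_\gamma\subseteq\calG$ be the inverse image of the graph $\{(\gamma(d),d):d\in\Zhat^\times\}$.

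\begin{lemma}\label{L:graphs}
The members of $\scrF(\calG,B)$ are exactly the groups $H_\gamma$.
\end{lemma}
\begin{proof}
Members correspond to the open subgroups of $A\times\Zhat^\times$ on which the second projection is bijective. These are the graphs of the homomorphisms $\Zhat^\times\to A$ with open kernel.
\end{proof}

\begin{lemma}\label{L:member}
The family $\scrF(\calG,B)$ has a member of level dividing $8N|A|$.
\end{lemma}
\begin{proof}
Write each $x\in\GL_2(\Zhat)$ as $x'x''$, with $x'\in\prod_{\ell\mid2N}\GL_2(\ZZ_\ell)$ and $x''\in\prod_{\ell\nmid2N}\GL_2(\ZZ_\ell)$. We have $x''\in K(8N)\subseteq\calG$ by Proposition \ref{P:closure}(i), and $x''\in B$ whenever $\det x''=1$. Starting from any member $G$, define the open subgroup
\[
H:=\{x\in\GL_2(\Zhat):x'\in G\}.
\]
The two properties of $x''$ give $H\subseteq\calG$ and $H\cap\SL_2(\Zhat)=B$. If $x\in G$ has determinant in $\prod_{\ell\mid2N}\ZZ_\ell^\times$, then $x''\in B\subseteq G$, so $x\in H$. Since $H$ also contains $\prod_{\ell\nmid2N}\GL_2(\ZZ_\ell)$, it has full determinant. Thus $H$ is a member. The quotient $\calG/H$ has order $|A|$ and $Z\subseteq\calG$, so Lemma \ref{L:level} applies to $H$ with $e=|A|$.
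\end{proof}

\section{Finiteness of Families}\label{S:finiteness}

We now bound $N$ in terms of the genus. In this section, a \defi{representation} is a finite-dimensional complex representation $V$ of $\SL_2(\ZZ)$ that is trivial on $-I$ and factors through some $\SL_2(\ZZ/n\ZZ)$. The least such $n$ is its \defi{level}. Writing $V^x$ for the subspace fixed by $x$, put
\[
h(V):=\dim V-\dim V^S-\dim V^{ST}-\dim V^T.
\]
The function $h$ is additive on direct sums, and \eqref{E:RH} says that $h(\CC[\SL_2(\ZZ)/\Gamma])=2g-2$. Let $\tau(n)$ be the number of divisors of $n$.

\begin{lemma}\label{L:h}
If $V$ is irreducible of level $n$, then $h(V)\geq\dfrac{n}{12\,\tau(n)^2}-3\,\tau(n)\sqrt n$.
\end{lemma}
\begin{proof}
Let $s$ be the number of squares in $(\ZZ/n\ZZ)^\times$. If $n$ has $w$ distinct prime factors, then this group has at least $n/2^w$ elements and at most $2^{w+1}$ square roots of $1$. Since $2^w\leq\tau(n)$, we get $s\geq n/(2\tau(n)^2)$.

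\emph{The dimension.} Write $V=\bigotimes_{\ell^k\| n}V_\ell$, where $\SL_2(\ZZ/\ell^k\ZZ)$ acts irreducibly on $V_\ell$. By the minimality of $n$, the kernel of $\SL_2(\ZZ/\ell^k\ZZ)\to\SL_2(\ZZ/\ell^{k-1}\ZZ)$ acts nontrivially on $V_\ell$. This kernel is generated by the conjugates of $T^{\ell^{k-1}}$. For $k=1$, this holds because elementary matrices generate $\SL_2(\mathbb F_\ell)$. For $k>1$, the kernel is the additive group of trace zero matrices over $\mathbb F_\ell$, which is spanned by the conjugate matrices $\mat0100$, $\mat00{-1}0$, $\mat{-1}1{-1}1$.

It follows that $T$ has an eigenvalue of order $\ell^k$ on each $V_\ell$, and so an eigenvalue $\zeta$ of order $n$ on $V$. For $a\in(\ZZ/n\ZZ)^\times$, the matrix $\diag(a,a^{-1})$ conjugates $T$ to $T^{a^2}$, so $\zeta^{a^2}$ is an eigenvalue of $T$ as well. Hence
\begin{equation}\label{E:dim}
\dim V\geq s\geq n/(2\tau(n)^2).
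\end{equation}

\emph{The elliptic terms.} Let $x$ be $S$ or $ST$. It sends the first basis vector of $(\ZZ/n\ZZ)^2$ to the second, so a matrix commuting with $x$ is determined by its first column. The centralizer of $x$ in $\GL_2(\ZZ/n\ZZ)$ thus has order at most $n^2$. It contains the scalars, so at least $s$ determinants occur in it. The centralizer in $\SL_2(\ZZ/n\ZZ)$ therefore has order at most $n^2/s$. By column orthogonality, the character $\chi$ of $V$ satisfies $|\chi(x)|\leq n/\sqrt s\leq\tau(n)\sqrt{2n}$. As $\frac76\sqrt2<2$, we obtain
\begin{equation}\label{E:elliptic}
\dim V^S+\dim V^{ST}=\frac{\dim V+\chi(S)}2+\frac{\dim V+2\operatorname{Re}\chi(ST)}3\leq\frac56\dim V+2\tau(n)\sqrt n.
\end{equation}

\emph{The cusp term.} The coset space $\SL_2(\ZZ/n\ZZ)/\langle T\rangle$ is the set of primitive columns $(a,b)^{\mathsf T}$ modulo $n$. By Frobenius reciprocity, $V$ occurs $\dim V^T$ times in the associated permutation module. The squares of all multiplicities in this module add up to the number of orbits of $T$ on the coset space. Since $T$ replaces $a$ by $a+b$, there are at most $\gcd(b,n)$ orbits with a given $b$. Hence
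\begin{equation}\label{E:cusp}
(\dim V^T)^2\leq\sum_{b=1}^n\gcd(b,n)\leq\sum_{m\mid n}m\cdot\frac nm=n\tau(n).
\end{equation}
The lemma follows from \eqref{E:dim}, \eqref{E:elliptic} and \eqref{E:cusp}.
\end{proof}

\begin{thm}[Dennin, Cox--Parry]\label{T:dennin}
Given $g$, one can compute an integer $N_g$ such that every congruence subgroup $\Gamma\subseteq\SL_2(\ZZ)$ of genus $g$ with $-I\in\Gamma$ contains $\Gamma(N_g)$.
\end{thm}
\begin{proof}
We have $\tau(n)\leq Cn^{1/7}$ with $C=5^{31}$, because $k+1\leq\ell^{k/7}$ for $\ell>2^7$ and $k+1\leq5\ell^{k/7}$ for the other $31$ primes. So an irreducible $V$ of level $n$ satisfies
\[
h(V)\geq n^{10/14}/(12C^2)-3Cn^{9/14}.
\]
Any upper bound for $h(V)$ thus gives a computable upper bound for $n$. In particular, there is a computable $n_0$ such that $h(V)<0$ forces $n\leq n_0$.

Decompose $W=\CC[\SL_2(\ZZ)/\Gamma]$ into irreducibles, so that $2g-2=h(W)$ is the sum of the values of $h$ on the summands. An irreducible $V$ occurs at most $\dim V$ times, and $h(V)\geq-2\dim V$. The sum of $(\dim V)^2$ over the irreducibles of level $n$ is at most $|\SL_2(\ZZ/n\ZZ)|\leq n^3$. Hence the negative terms add up to at least $-2n_0^4$. Every summand therefore has $h(V)\leq2g+2n_0^4$, and so has level at most some computable $n_1$ depending only on $g$. Put $N_g=n_1!$. Then $\Gamma(N_g)$ acts trivially on $W$, so it is contained in $\Gamma$.
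\end{proof}

\begin{thm}\label{T:finite}
Only finitely many pairs $(\calG,B)$ define a family of genus $g$. One can compute these pairs and a member of each family.
\end{thm}
\begin{proof}
The congruence subgroup $B\cap\SL_2(\ZZ)$ has genus $g$ and has the same level $N$ as $B$. So $N\mid N_g$, and we list the possible $B$ by testing the subgroups of $\SL_2(\ZZ/N_g\ZZ)$ that contain $-I$ against \eqref{E:RH}. For each $B$, Proposition \ref{P:closure}(i) shows that $\calG$ is the inverse image of a subgroup of $\GL_2(\ZZ/8N\ZZ)$. Agreeability and the inclusions $[\calG,\calG]\subseteq B\subseteq\calG$ can be tested in this finite group. For each resulting pair, Lemma \ref{L:member} shows that a search through the subgroups of $\GL_2(\ZZ/8N|A|\ZZ)$ either finds a member or proves that there is none.
\end{proof}

\section{Twisting Modular Curves}\label{S:twist}

Fix two members $H$ and $G=H_\gamma$ of a family $\scrF(\calG,B)$. Since $\calG$ normalizes $H$, the group $A\cong\calG/H$ acts on the graded $\QQ$-algebra $R_H$. We let $a\in A$ act on $X_H$ by the automorphism whose pullback is $f\mapsto f*a^{-1}$, which is the convention of \cite{Kar}.

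\subsection{Twisting the curves}

\begin{thm}\label{T:twist}
There is an isomorphism $\psi\colon(X_H)_{\Qab}\to(X_G)_{\Qab}$, compatible with the maps to $X_\calG$, such that $\psi^{-1}\circ\sigma_d(\psi)=\gamma(d)$ for all $d\in\Zhat^\times$. That is, $X_G$ is the twist of $X_H$ by $\sigma_d\mapsto\gamma(d)$.
\end{thm}
\begin{proof}
Applying \eqref{E:descent} to both groups gives
\begin{equation}\label{E:two}
R_G\otimes_\QQ\Qab=R_B=R_H\otimes_\QQ\Qab.
\end{equation}
This identification is the identity on $R_\calG$, and $\psi$ is obtained from it by taking $\operatorname{Proj}$. The abelian group \eqref{E:split} acts on $R_B$. The element $(\gamma(d),d)$ of $G/B$ acts as $1\otimes\sigma_d$ on the left of \eqref{E:two}, and the element $(1,d)$ of $H/B$ acts as $1\otimes\sigma_d$ on the right. Pullback by $\psi^{-1}\circ\sigma_d(\psi)$ is therefore the action of $(1,d)(\gamma(d),d)^{-1}=(\gamma(d)^{-1},1)$, as claimed.
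\end{proof}

\subsection{Twisting the models}
Let $\mathbf f=(f_0,\dots,f_r)^{\mathsf T}$ be a basis of $M_{12,H}$, and let $F_1,\dots,F_m\in\QQ[x_0,\dots,x_r]$ be quadrics generating its ideal of relations. Write $\mathbf x=(x_0,\dots,x_r)^{\mathsf T}$. Let $L$ be a common multiple of the levels of $G$ and $H$. If $d\equiv1\pmod L$, then $\diag(1,d)\in G\cap H$. Hence $\gamma$ factors through $(\ZZ/L\ZZ)^\times$.

\begin{prop}\label{P:model}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The space $M_{12,G}$ is spanned over $\QQ$ by the forms
\begin{equation}\label{E:traces}
\sum_{d\in(\ZZ/L\ZZ)^\times}\zeta_L^{bd}\,\bigl(f_i*\gamma(d)\bigr),\qquad 0\leq i\leq r,\quad 0\leq b<\varphi(L).
\end{equation}
A basis $\mathbf f'$ chosen among them satisfies $\mathbf f=P\mathbf f'$ for a matrix $P\in\GL_{r+1}(\QQ(\zeta_L))$.
\item Expand $F_i(P\mathbf x)=\sum_{0\leq b<\varphi(L)}\zeta_L^b\,F_{i,b}(\mathbf x)$ with $F_{i,b}\in\QQ[\mathbf x]$. Then the $F_{i,b}$ generate the ideal of a curve $C_G\subseteq\PP^r_\QQ$ isomorphic to $X_G$.
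\end{enumerate}
\end{prop}
\begin{proof}
(i) By \eqref{E:two}, a form in $M_{12,G}$ is uniquely $\sum c_if_i$ with $c_i\in\Qab$. Invariance under $K(L)$ forces $c_i\in\QQ(\zeta_L)$. So $M_{12,G}$ is the space of invariants of $(\ZZ/L\ZZ)^\times$ in $M_{12,H}\otimes\QQ(\zeta_L)$, where $d$ acts as $(\gamma(d),d)$. The forms \eqref{E:traces} are the traces of the $\QQ$-basis $\zeta_L^bf_i$ under this action, so they span the invariants. By \eqref{E:two} again, $\mathbf f$ and $\mathbf f'$ are both $\Qab$-bases of $M_{12,B}$, so the matrix expressing $\mathbf f'$ in terms of $\mathbf f$ is invertible.

(ii) Let $\mathfrak a\subseteq\QQ[\mathbf x]$ be the ideal of relations of $\mathbf f'$. It defines a model of $X_G$ by the first assertion of Lemma \ref{L:twelve}. We have $\sum_b\zeta_L^bF_{i,b}(\mathbf f')=F_i(\mathbf f)=0$, and the $\zeta_L^b$ are linearly independent over $R_G$ by \eqref{E:two}. Hence each $F_{i,b}$ lies in $\mathfrak a$. Also by \eqref{E:two}, the ideal of relations of $\mathbf f'$ over $\Qab$ equals $\mathfrak a\otimes\Qab$ and is generated by the $F_i(P\mathbf x)$. The inclusion $(F_{i,b})_{i,b}\subseteq\mathfrak a$ thus becomes an equality after tensoring with $\Qab$, so it is an equality.
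\end{proof}

\section{The Algorithm}\label{S:algorithm}

The first stage depends only on $g$ and is run once. The second stage uses no Fourier expansions.

\begin{algorithm}[Precomputation]\label{A:pre}
The input is $g$.
\begin{enumerate}[label=(\roman*)]
\item List the pairs $(\calG,B)$ that define a family of genus $g$, with a member $H$ of each (Theorem \ref{T:finite}).
\item For each $H$, compute a basis $\mathbf f$ of $M_{12,H}$. Store the quadrics $F_i$ and the matrices by which $A$ acts on $\mathbf f$ (Lemma \ref{L:twelve}).
\end{enumerate}
\end{algorithm}

\begin{algorithm}\label{A:model}
The input is an admissible group $G$ of genus $g$.
\begin{enumerate}[label=(\roman*)]
\item Compute $B=G\cap\SL_2(\Zhat)$, its level $N$, and $\calG=Z\cdot G\cdot K(8N)$. Retrieve the data stored for $(\calG,B)$.
\item Let $L$ be the least common multiple of the levels of $G$ and $H$. For each $d\in(\ZZ/L\ZZ)^\times$, find $x\in G/K(L)$ and $y\in H/K(L)$ of determinant $d$, and set $\gamma(d)=xy^{-1}B\in A$. This coset makes sense because $N\mid L$.
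\item Using the stored matrices, write the forms \eqref{E:traces} in terms of $\mathbf f$. Select a $\QQ$-basis among them and compute $P$.
\item Output the curve $C_G$ defined by the quadrics $F_{i,b}$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{T:main}]
Every admissible group lies in a family by Proposition \ref{P:closure}(ii). Theorem \ref{T:finite} shows that the families of genus $g$ are finite in number and computable, with a member of each. Lemma \ref{L:graphs} and Theorem \ref{T:twist} identify the curves of a family with the twists of $X_H$. This proves (1).

In Algorithm \ref{A:model}, the pair found in step (i) is on the list made by Algorithm \ref{A:pre}, by Proposition \ref{P:closure}(ii). The homomorphism found in step (ii) satisfies $G=H_\gamma$, by \eqref{E:split} and Lemma \ref{L:graphs}. The output is then isomorphic to $X_G$ by Proposition \ref{P:model}. This proves (2).
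\end{proof}

\begin{thebibliography}{DHNS26}

\bibitem[BG08]{BG} J. Bourgain and A. Gamburd, \emph{Expansion and random walks in $\SL_d(\ZZ/p^n\ZZ)$: I}, J. Eur. Math. Soc. \textbf{10} (2008), 987--1011.

\bibitem[BN20]{BN} F. Brunault and M. Neururer, \emph{Fourier expansions at cusps}, Ramanujan J. \textbf{53} (2020), 423--437.

\bibitem[CW34]{CW} C. Chevalley and A. Weil, \emph{\"Uber das Verhalten der Integrale 1.\ Gattung bei Automorphismen des Funktionenk\"orpers}, Abh. Math. Sem. Univ. Hamburg \textbf{10} (1934), 358--361.

\bibitem[CP84]{CP} D. A. Cox and W. R. Parry, \emph{Genera of congruence subgroups in $\QQ$-quaternion algebras}, J. Reine Angew. Math. \textbf{351} (1984), 66--112.

\bibitem[CP03]{CuP} C. J. Cummins and S. Pauli, \emph{Congruence subgroups of $\operatorname{PSL}(2,\ZZ)$ of genus less than or equal to $24$}, Experiment. Math. \textbf{12} (2003), 243--255.

\bibitem[Den75]{Den} J. B. Dennin, Jr., \emph{The genus of subfields of $K(n)$}, Proc. Amer. Math. Soc. \textbf{51} (1975), 282--288.

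\bibitem[DHNS26]{DHNS} M. Derickx, S. Hashimoto, F. Najman and A. Shnidman, \emph{Rational points on modular curves: parameterization and geometric explanations}, arXiv:2602.20964.

\bibitem[Kar26]{Kar} E. Karabiyik, \emph{A classification of low genus modular curves}, arXiv:2611.30908.

\bibitem[KM12]{KM} K. Khuri-Makdisi, \emph{Moduli interpretation of Eisenstein series}, Int. J. Number Theory \textbf{8} (2012), 715--748.

\bibitem[Mum70]{Mum} D. Mumford, \emph{Varieties defined by quadratic equations}, Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese, Rome, 1970, 29--100.

\bibitem[Rak21]{Rak} Rakvi, \emph{A classification of genus $0$ modular curves with rational points}, arXiv:2105.14623.

\bibitem[SD72]{SD} B. Saint-Donat, \emph{Sur les \'equations d\'efinissant une courbe alg\'ebrique}, C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972), 324--327 and 487--489.

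\bibitem[Ser72]{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Shi71]{Shi} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[Tho80]{Tho} J. G. Thompson, \emph{A finiteness theorem for subgroups of $\operatorname{PSL}(2,\mathbb R)$ which are commensurable with $\operatorname{PSL}(2,\ZZ)$}, Proc. Sympos. Pure Math. \textbf{37} (1980), 533--555.

\bibitem[Wei09]{Wei} J. Weinstein, \emph{Hilbert modular forms with prescribed ramification}, Int. Math. Res. Not. (2009), no.~8, 1388--1420.

\bibitem[Zog91]{Zog} P. Zograf, \emph{A spectral proof of Rademacher's conjecture for congruence subgroups of the modular group}, J. Reine Angew. Math. \textbf{414} (1991), 113--116.

\bibitem[Zyw15]{Zyw15} D. Zywina, \emph{Possible indices for the Galois image of elliptic curves over $\QQ$}, arXiv:1508.07663.

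\bibitem[Zyw22]{Zyw22} D. Zywina, \emph{Explicit open images for elliptic curves over $\QQ$}, arXiv:2206.14959.

\bibitem[Zyw24]{Zyw24} D. Zywina, \emph{Open image computations for elliptic curves over number fields}, arXiv:2403.16147.

\end{thebibliography}
\end{document}
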